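\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Approximating the Monitoring Edge-Geodetic Set Problem within \texorpdfstring{$O(n^{0.178})$}{O(n\textasciicircum{}0.178)}}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating \megset within $O(n^{0.178})$}
\authorrunning{Claude}
\Copyright{Claude}

\usepackage{xspace}
\newcommand{\megset}{\textnormal{\textsc{MEG-Set}}\xspace}
\newcommand{\paircover}{\textnormal{\textsc{Pair Cover}}\xspace}
\newcommand{\minrep}{\textnormal{\textsc{Min-Rep}}\xspace}
\newcommand{\mrs}{\textnormal{\textsc{Minimum Rainbow Subgraph}}\xspace}
\newcommand{\smes}{\textnormal{\textsc{Smallest $m$-Edge Subgraph}}\xspace}
\newcommand{\prune}{\textnormal{\textsc{Prune}}\xspace}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}

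\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
In the \emph{Monitoring Edge-Geodetic Set} problem (\megset) we must select as few vertices as possible in an $n$-vertex graph so that deleting any one edge increases the distance between two selected vertices.

For every constant $\varepsilon>0$, we give a deterministic polynomial-time $O(n^{(3-\sqrt7)/2+\varepsilon})$-approximation algorithm, where $(3-\sqrt7)/2<0.1772$. The best previous ratio was $O(n^{1/3}\log^{2/3}n)$. The algorithm works for arbitrary instances in which elements are covered by pairs of vertices. It therefore also improves the $\widetilde O(n^{1/3})$ ratios known for \minrep and \mrs.

For this more general problem, our exponent is within $0.006$ of the log-density threshold $3-2\sqrt2$, which cannot be beaten under the Dense versus Random hypothesis. We do not close the remaining gap.
\end{abstract}

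\section{Introduction}

A pair of vertices of a graph $G=(V,E)$ \emph{monitors} an edge if all shortest paths between them use that edge. A \emph{monitoring edge-geodetic set} is a set of vertices that contains a monitoring pair for each edge, and \megset is the problem of finding a smallest one. The notion is due to Foucaud, Narayanan, and Ramasubramony Sulochana~\cite{Foucaud}. It models the placement of probes in a network, where the failure of a link has to be noticed from distance measurements alone.

Let $n=|V|$ and let $k$ be the optimum. A reduction to set cover achieves the ratio $O(k\log n)$. Bilò, Colli, and Leucci~\cite{BCL} recently obtained the ratio $O(\sqrt{(n/k)\log n})$ by rounding a linear program, and the better of the two algorithms is an $O(n^{1/3}\log^{2/3}n)$-approximation. They also ruled out a ratio of $2^{\log^{1-\varepsilon}n}$, unless $\mathsf{NP}$ has quasi-polynomial-time algorithms. The exponent $1/3$ is the one that Charikar, Hajiaghayi, and Karloff~\cite{CHK} obtained for \minrep and, as far as we know, it has not been improved for either problem.

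\subparagraph*{Our results.}
We show that \megset can be approximated within $O(n^{(3-\sqrt7)/2+\varepsilon})$ in deterministic polynomial time, for every constant $\varepsilon>0$ (\Cref{thm:main}). In particular, the ratio $O(n^{0.178})$ is achievable. The degree of the polynomial is a very large function of $\varepsilon$.

The algorithm only needs to know which pairs monitor which edges. It thus applies to the general problem of covering elements by pairs of vertices, which we call \paircover, and gives the same ratio for \minrep and \mrs (\Cref{cor:minrep}).

The natural target for \paircover is the exponent $3-2\sqrt2\approx0.1716$, since a smaller one would refute the Dense versus Random hypothesis of~\cite{CDK}. We fall short of it: our exponent is $1/(3+\sqrt7)$, while the target is $1/(3+\sqrt8)$. \Cref{sec:consequences} identifies the step responsible for the difference.

The algorithm enumerates the vertex sets that can be reached from single vertices by taking neighbourhoods a constant number of times. It runs a greedy test on the subinstances that these sets define. A failed test is useful too, because it allows us to reduce the degrees of the subinstance. To show that some test succeeds, we follow the set that best trades off the number of optimal vertices it contains against their dilution, while we gradually raise the price of dilution. If all tests fail, then all of these best sets are very diluted. Integrating over the price shows that this needs more than $n$ vertices.

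\subparagraph*{Related work.}
\megset is $\mathsf{NP}$-hard~\cite{Haslegrave}, even on planar graphs~\cite{BCL}, and it is solvable in polynomial time on several graph classes, among them chordal graphs~\cite{MO}. We refer to~\cite{BCL} for the earlier approximation and hardness results.

\paircover is the unit-cost case of the \emph{set cover with pairs} problem of Hassin and Segev~\cite{HS}. Its special case \minrep was introduced by Kortsarz~\cite{Kortsarz}. Tirodkar and Vishwanathan~\cite{TV} gave a combinatorial $O(n^{1/3}\log n)$-approximation for \mrs, and hence for \minrep.

Growing sets from a constant number of guessed vertices is the central idea of the log-density method of Bhaskara et al.~\cite{BCCFV}. Chlamtáč, Dinitz, and Krauthgamer~\cite{CDK} used it to approximate \smes within $n^{3-2\sqrt2+\varepsilon}$. Our \Cref{lem:prune} adapts to coloured edges their observation that large degrees can be exploited by sampling. For the maximization version of \textsc{Label Cover}, Chlamtáč, Manurangsi, Moshkovitz, and Vijayaraghavan~\cite{CMMV} reached the exponent $3-2\sqrt2$ on semi-random instances, and about $0.233$ in the worst case. The obstacle in the worst case is that the optimum need not expand. Our sweep over the price is designed to handle this. It is inspired by filtrations by slope, such as the Harder--Narasimhan filtration, and it is kept at constant depth by the usual energy-increment pigeonhole argument.

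\subparagraph*{Paper organization.}
\Cref{sec:preliminaries} fixes the notation and recalls two standard facts. \Cref{sec:algorithm} describes and analyses the algorithm. \Cref{sec:consequences} gives the consequences for other problems and discusses the remaining gap.

\section{Preliminaries}
\label{sec:preliminaries}

Logarithms without a subscript are binary. An instance of \paircover consists of a set $V$ of $n$ vertices, a set $E$ of at most $n^2$ \emph{elements}, and a set $\cM(a,b)=\cM(b,a)\subseteq E$ for every two distinct vertices $a,b$. A set $Z\subseteq V$ \emph{covers} $e$ if $e\in\cM(a,b)$ for some distinct $a,b\in Z$. We assume that $V$ covers all elements, and we look for a smallest set that does. We denote an optimal solution by $M^*$, and we write $k=|M^*|=n^\kappa$.

\megset is the special case in which $\cM(a,b)$ is the set of edges monitored by $\{a,b\}$. These sets can be computed in polynomial time by deleting one edge at a time and recomputing distances.

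For a set $R\subseteq E$ of elements that remain to be covered, $\cov(Z)$ is the number of elements of $R$ covered by $Z$. The \emph{efficiency} of a nonempty set $Z$ is $\cov(Z)/|Z|$.

\begin{lemma}\label{lem:greedy}
If, for every nonempty $R$, a set of efficiency at least $|R|/(\alpha k)$ can be found in polynomial time, then \paircover admits a polynomial-time $O(\alpha\log n)$-approximation algorithm.
\end{lemma}
\begin{proof}
Start from $R=E$. Repeatedly add such a set $Z$ to the solution and remove from $R$ the elements it covers. If $|R|$ drops from $r$ to $r'$, then $|Z|\le\alpha k(r-r')/r\le\alpha k\sum_{i=r'+1}^{r}1/i$. The total size is at most $\alpha k(1+\ln|E|)$.
\end{proof}

\subparagraph*{Triples.}
Given $R$, a \emph{triple} is a tuple $(a,b,e)$ with $e\in R\cap\cM(a,b)$. We call $a$ its \emph{left} vertex and $b$ its \emph{right} vertex. We view a set $Q$ of triples as a bipartite multigraph between two copies of $V$, so each vertex has a left degree and a right degree in $Q$. Both are at most $n^3$. We denote by $A(Q)$ and $B(Q)$ the sets of vertices of positive left and right degree, respectively. The \emph{transpose} of $Q$ is obtained by swapping the two vertices of each triple. A set of triples is \emph{rainbow} if no element occurs in two of its triples.

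\begin{lemma}\label{lem:clean}
Let $P$ be a nonempty set of triples with $|A(P)|\le x$ and $|B(P)|\le y$. There is $P'\subseteq P$ with $|P'|\ge|P|/2$ in which all positive left degrees are at least $|P|/(4x)$ and all positive right degrees are at least $|P|/(4y)$.
\end{lemma}
\begin{proof}
As long as some positive left or right degree is below its threshold, delete the triples that it counts. Each side accounts for at most $|P|/4$ deletions.
\end{proof}

\section{A polynomial-time \texorpdfstring{$O(n^{0.178})$}{O(n\textasciicircum{}0.178)}-Approximation Algorithm for \megset}
\label{sec:algorithm}

Throughout this section we fix a constant $\varepsilon\in(0,1/100]$, and we let
\[
  \sigma=\frac{3-\sqrt7}{2}+\varepsilon .
\]
We may assume that $n$ exceeds any given constant depending on $\varepsilon$. Given a nonempty $R\subseteq E$, our aim is to find a set of efficiency at least $|R|/(2kn^{\sigma+\varepsilon})$.

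\subparagraph*{Algorithm description.}
Let $\lambda\ge1$ be an integer, and call a nonempty set \emph{good} if its efficiency is at least $\lambda$. The following procedure is the only source of good sets. When it does not find one, it reduces the right degrees while sparing most of every sufficiently dense rainbow set.

\begin{lemma}\label{lem:prune}
There is a deterministic polynomial-time procedure $\prune(Q,s)$ that, given a set $Q$ of triples and an integer $s\in[1,n^2]$, returns either a good set or a set $Q'\subseteq Q$ such that:
(i) all right degrees in $Q'$ are at most $4\lambda|A(Q)|/s$; and
(ii) $|P\setminus Q'|\le10\lambda\,(s+|A(P)|+|B(P)|)$ for every rainbow $P\subseteq Q$.
\end{lemma}
\begin{proof}
Assume $Q\neq\emptyset$, and let $q=|A(Q)|/s$. For $Z\subseteq V$ and $e\in R$, define
\[
  A_e(Z)=\{a:(a,b,e)\in Q\text{ for some }b\in Z\},
  \qquad
  F(Z)=\sum_{e\in R}\min\{q,|A_e(Z)|\}.
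\]
Start from $Z=\emptyset$ and keep adding vertices that increase $F$ by at least $4\lambda q$, until none is left. From now on $Z$ is the resulting set, so $|Z|\le F(Z)/(4\lambda q)$.

Suppose first that $F(Z)\ge4\lambda qs$. A set of $s$ independent uniform samples from $A(Q)$ meets $A_e(Z)$ with probability at least
\[
  1-\exp(-|A_e(Z)|/q)\ge\frac{\min\{q,|A_e(Z)|\}}{2q}.
\]
The method of conditional expectations thus finds a set $Y$ with $|Y|\le s$ and $\cov(Y\cup Z)\ge F(Z)/(2q)$. Since $|Y\cup Z|\le F(Z)/(2\lambda q)$, the set $Y\cup Z$ is good.

Suppose now that $F(Z)<4\lambda qs$, which implies $|Z|<s$. Let $E_a=\{e:a\in A_e(Z)\}$. Start from $Y=C=\emptyset$ and, as long as some $a$ has $|E_a\setminus C|\ge2\lambda$, add $a$ to $Y$ and $E_a$ to $C$. The set $Y\cup Z$ covers $C$, and $|Y|\le|C|/(2\lambda)$. If $|C|\ge2\lambda s$, then $|Y\cup Z|\le|C|/\lambda$ and $Y\cup Z$ is good. Otherwise, we obtain $Q'$ by deleting from $Q$ each triple $(a,b,e)$ that satisfies one of the following:
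\begin{enumerate}
  \item $a\in A_e(Z)$;
  \item $|A_e(Z)|>q/2$;
  \item $|A_e(Z)|\le q/2$ and $|A_e(\{b\})\setminus A_e(Z)|>q/2$.
\end{enumerate}

If $(a,b,e)$ survives, then $|A_e(Z\cup\{b\})|\le q$. Hence the contribution of $e$ to $F(Z\cup\{b\})-F(Z)$ equals the number of surviving triples with right vertex $b$ and element $e$. The right degree of $b$ in $Q'$ is therefore at most $F(Z\cup\{b\})-F(Z)<4\lambda q$, which is (i).

For (ii), let $P\subseteq Q$ be rainbow. A triple deleted by the first rule has $e\in C$ or $e\in E_a\setminus C$, so $P$ loses at most $2\lambda s+2\lambda|A(P)|$ triples in this way. The second rule concerns at most $2F(Z)/q<8\lambda s$ elements. Finally, for a fixed $b$, each element concerned by the third rule contributes at least $q/2$ to $F(Z\cup\{b\})-F(Z)$. There are thus at most $8\lambda$ of them, and $P$ loses at most $8\lambda|B(P)|$ further triples.
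\end{proof}

\noindent We will only use \Cref{lem:prune} in the following form.

\begin{corollary}\label{cor:prune}
Let $P\subseteq Q$ be a nonempty rainbow set with $|P|\ge100\lambda\max\{|A(P)|,|B(P)|\}$. For some integer $s\in[1,n^2]$, $\prune(Q,s)$ returns either a good set, or a set $Q'$ that contains at least half of $P$ and has all right degrees at most $800\lambda^2|A(Q)|/|P|$.
\end{corollary}
\begin{proof}
Take $s=\lfloor|P|/(100\lambda)\rfloor$. Then $s\ge|P|/(200\lambda)$ and $|P\setminus Q'|\le\frac{3}{10}|P|$.
\end{proof}

The algorithm builds families $\cS_0\subseteq\cS_1\subseteq\dots\subseteq\cS_D$ of sets of vertices, and families $\cQ_0\subseteq\cQ_1\subseteq\dots\subseteq\cQ_D$ of sets of triples. The depth $D$ depends only on $\varepsilon$ and is specified in the proof of \Cref{lem:progress}. The family $\cS_0$ consists of all singletons, and the only member of $\cQ_0$ is the set of all triples. Level $t+1$ extends level $t$ by the following two operations. Whenever a set of triples is added, so is its transpose.
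\begin{description}
  \item[Expansion.] For all $Q\in\cQ_t$, $S\in\cS_t$, and integers $j\in[0,3\log n]$, let $Q|_S$ consist of the triples of $Q$ whose left vertex is in $S$. Let $S'$ be the set of vertices whose right degree in $Q|_S$ lies in $[2^j,2^{j+1})$. Add $S'$ to $\cS_{t+1}$, and add the set of triples of $Q|_S$ with right vertex in $S'$ to $\cQ_{t+1}$.
  \item[Pruning.] For all $Q\in\cQ_t$ and integers $s\in[1,n^2]$, run $\prune(Q,s)$. If it returns a good set, record it. Otherwise, add its output to $\cQ_{t+1}$.
\end{description}
The construction is carried out for each power of two $\lambda\in[1,n^2]$. The algorithm also records one pair of vertices that covers some element of $R$, and it returns the most efficient recorded set. Each level squares the number of objects, up to a factor polynomial in $n$. Since $D$ is a constant, the running time is polynomial.

\subparagraph*{Algorithm analysis.}
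If $|R|<kn^{\sigma+\varepsilon}$, then the recorded pair, whose efficiency is at least $1/2$, is efficient enough. Otherwise, fix the power of two $\lambda\ge 1$ with
\[
  \frac{|R|}{2kn^{\sigma+\varepsilon}}<\lambda\le\frac{|R|}{kn^{\sigma+\varepsilon}} .
\]
It suffices to show that a good set is recorded for this $\lambda$. \emph{In \Cref{lem:initial,lem:move,lem:round} we assume, towards a contradiction, that none is.}

Let $\tau\le1/10$ be a small positive constant, to be chosen in terms of $\varepsilon$, such that $1/\tau$ is an integer. Let $\xi=\tau^2$. We write $o(1)$ for quantities of absolute value $O(\log\log n/\log n)$. For large $n$, these are negligible compared to $\xi$.

A \emph{state} $X$ of \emph{level} $t$ consists of a set $Q\in\cQ_t$, a nonempty rainbow set $P\subseteq Q$, and real numbers $\delta_A,\Delta_A,\delta_B,\Delta_B$ such that:
\begin{itemize}
  \item all positive left (resp.\ right) degrees in $P$ are at least $\lambda n^{\delta_A}$ (resp.\ $\lambda n^{\delta_B}$);
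  \item all left (resp.\ right) degrees in $Q$ are at most $\lambda n^{\Delta_A}$ (resp.\ $\lambda n^{\Delta_B}$).
\end{itemize}
The algorithm knows $Q$, while $P$ represents a part of the optimum and is only used in the analysis. Note that $\delta_A\le\Delta_A$ and $\delta_B\le\Delta_B$, and that a state remains a state if we lower $\delta_A$ or $\delta_B$.

For a set $S$ that meets $A(P)$, its \emph{dilution} $h_A(S)$ and its \emph{score} $\phi_A(S,u)$ at \emph{price} $u\ge0$ are
\[
  h_A(S)=\log_n\frac{|S|}{|S\cap A(P)|},
  \qquad
  \phi_A(S,u)=\log_n|S\cap A(P)|-u\,h_A(S).
\]
Let $f_A(t,u)$ be the maximum of $\phi_A(S,u)$ over all $S\in\cS_t$ that meet $A(P)$. Finally, let
\[
  \beta_A(u)=(1+u)\delta_A-u\Delta_A\le\delta_A .
\]
Intuitively, $\beta_A(u)$ is the score gained by passing from a set to its neighbourhood when no two vertices share a neighbour. The quantities $h_B$, $\phi_B$, $f_B$, and $\beta_B$ are defined symmetrically. Superscripts indicate the state to which a quantity refers.

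We will use the following facts without further mention. The function $f_A$ is nondecreasing in $t$. It satisfies $0\le f_A\le1$, because singletons are available. Moreover, it does not increase if $P$ is replaced by a nonempty subset. The same holds for $f_B$. Since each $\cQ_t$ is closed under transposition, all statements remain valid when the two sides are exchanged.

\begin{lemma}\label{lem:initial}
Let $\eta_0=\max\{1-\kappa-2\sigma,\ \sigma/4\}$. There is a state of level $2$ with $A(P),B(P)\subseteq M^*$, $\delta_A=\delta_B=\sigma$, and $\Delta_A=\Delta_B=\sigma+\eta_0$.
\end{lemma}
\begin{proof}
For each $e\in R$, choose one triple $(a,b,e)$ with $a,b\in M^*$. This gives a rainbow set of $|R|\ge\lambda kn^{\sigma+\varepsilon}$ triples, with at most $k$ vertices on each side. Apply \Cref{cor:prune} to the set of all triples, and then to the transpose of the result. We obtain a set $Q\in\cQ_2$ that contains a rainbow set of at least $|R|/4$ triples with vertices in $M^*$. All degrees in $Q$ are at most $1600\lambda^2n/|R|\le\lambda n^{1-\kappa-\sigma}\le\lambda n^{\sigma+\eta_0}$. By \Cref{lem:clean}, the rainbow set has a nonempty subset $P$ whose positive degrees are at least $|R|/(16k)\ge\lambda n^\sigma$.
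\end{proof}

The next lemma restricts a state to a set of maximum score. If the neighbourhoods of this set cannot score much higher, then its optimal vertices must share many neighbours. This makes \Cref{cor:prune} applicable, and we deduce that the set is diluted.

\begin{lemma}\label{lem:move}
Let $X$ be a state of level $t\le D-2$, and let $u\in[\tau,9]$. Suppose that
\[
  \beta_A(u)\ge\tau/2
  \qquad\text{and}\qquad
  f_A(t,u)+\beta_A(u)-f_B(t+1,u)\ge\tau/2 .
\]
Then there is a state $X'$ of level $t+2$ with $P'\subseteq P$ such that:
\begin{enumerate}[(a)]
  \item $\Delta'_A=\Delta_A$, $\Delta'_B\le\Delta_B$, and $\delta_A-o(1)\le\delta'_A\le\delta_A$;
  \item $f'_B(t+1,u)+\beta'_B(u)\ge f_A(t,u)+\beta_A(u)-o(1)$;
  \item $f_A(t,u)\le f_A(t,u-\tau)-\tau(\delta_A+\Delta'_B)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S\in\cS_t$ attain $f_A(t,u)$, and let $H=S\cap A(P)$, $d=\lceil\lambda n^{\delta_A}\rceil$, and $L=1+3\log n$. Obtain $P_1\subseteq P\cap Q|_S$ by keeping exactly $d$ triples with left vertex $a$, for each $a\in H$.

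Assign a vertex of $B(P_1)$ to class $(i,j)$ if its right degree in $P_1$ lies in $[2^i,2^{i+1})$ and its right degree in $Q|_S$ lies in $[2^j,2^{j+1})$. There are at most $L^2$ classes. Hence, for some class $(i,j)$, the set $P_2$ of triples of $P_1$ with right vertex in that class satisfies $|P_2|\ge d|H|/L^2$. Let $S'\in\cS_{t+1}$ and $Q_2\in\cQ_{t+1}$ be produced by the expansion of $Q$, $S$, and $j$, so that $P_2\subseteq Q_2$. Define
\[
  \bar\delta=\log_n(2^i/\lambda),
  \qquad
  \bar\Delta=\log_n(2^j/\lambda),
  \qquad
  \bar\beta=(1+u)\bar\delta-u\bar\Delta .
\]
Since $i\le j$, we have $\bar\beta\le\bar\delta$.

We first bound the score of $S'$. Counting the triples of $Q|_S$ gives $2^j|S'|\le\lambda n^{\Delta_A}|S|$. Also, any set $\widetilde P$ that contains at least a quarter of $P_2$ satisfies $|S'\cap B(\widetilde P)|\ge|P_2|/(4\cdot2^{i+1})$. In other words,
\[
  \log_n|S'|\le\log_n|S|+\Delta_A-\bar\Delta,
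  \qquad
  \log_n|S'\cap B(\widetilde P)|\ge\log_n|H|+\delta_A-\bar\delta-o(1).
\]
As $f_A(t,u)=(1+u)\log_n|H|-u\log_n|S|$, it follows that
\begin{equation}\label{eq:score}
  (1+u)\log_n|S'\cap B(\widetilde P)|-u\log_n|S'|
  \ge f_A(t,u)+\beta_A(u)-\bar\beta-o(1).
\end{equation}

For $\widetilde P=P$, the left-hand side of \eqref{eq:score} is at most $f_B(t+1,u)$. The second hypothesis then gives $\bar\delta\ge\bar\beta\ge\tau/2-o(1)$, whence $|P_2|\ge2^i|B(P_2)|\ge100\lambda|B(P_2)|$. The first hypothesis gives $\delta_A\ge\tau/2$, whence $|P_2|\ge d|H|/L^2\ge100\lambda|A(P_2)|$. We can therefore apply \Cref{cor:prune} to $P_2\subseteq Q_2$. It yields a set $Q'\in\cQ_{t+2}$ with $Q'\subseteq Q_2$ that contains at least half of $P_2$, and whose right degrees are at most
\[
  \frac{800\lambda^2|S|}{|P_2|}\le800L^2\,\lambda\,n^{h_A(S)-\delta_A}.
\]

By \Cref{lem:clean}, there is $P'\subseteq P_2\cap Q'$ with $|P'|\ge|P_2|/4$, whose positive left degrees are at least $d/(8L^2)$ and whose positive right degrees are at least $2^i/8$. The sets $Q'$ and $P'$ form a state $X'$ with
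\begin{align*}
  \delta'_A&=\delta_A-\log_n(8L^2), & \Delta'_A&=\Delta_A,\\
  \delta'_B&=\bar\delta-\log_n8, &
  \Delta'_B&=\min\{\Delta_B,\ \bar\Delta+\log_n2,\ h_A(S)-\delta_A+\log_n(800L^2)\}.
\end{align*}
This proves (a). Since $\beta'_B(u)\ge\bar\beta-o(1)$, inequality \eqref{eq:score} with $\widetilde P=P'$ proves (b). Finally, we have $h_A(S)\ge\delta_A+\Delta'_B-o(1)$ and
\[
  f_A(t,u)=\phi_A(S,u-\tau)-\tau h_A(S)\le f_A(t,u-\tau)-\tau h_A(S),
\]
which proves (c).
\end{proof}

We now apply \Cref{lem:move} once on each side. If this is done in the right order, then $\beta_A$ and $\beta_B$ are almost preserved. We also need to work at levels where the best scores have nearly stopped growing. For this purpose, let $K=2/\xi$ and, for an integer $w\ge0$, let $\Lambda(w)=K(2+K(2+w))$.

\begin{lemma}\label{lem:round}
Let $X$ be a state of level $t$, and let $w\ge0$ be an integer with $t+\Lambda(w)\le D$. Let $u\in[\tau,9]$ satisfy $\beta_A(u),\beta_B(u)\ge\tau$. Then there is a state $X^+$ of some level $t^+$, with $t^++w\le t+\Lambda(w)$, such that:
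\begin{enumerate}[(i)]
  \item $\Delta^+_A\le\Delta_A$ and $\beta^+_A(u)=\beta_A(u)-2\xi$;
  \item $f^+_A(t^++w,u)\le f_A(t+\Lambda(w),u-\tau)-\tau(\delta^+_A+\Delta^+_B)+2\xi$;
\end{enumerate}
and such that (i) and (ii) also hold with $A$ and $B$ exchanged.
\end{lemma}
\begin{proof}
We omit the price whenever it equals $u$. Let $w''=2+w$ and $w'=2+Kw''$, so that $\Lambda(w)=Kw'$. Split $[t,t+\Lambda(w)]$ into $K$ intervals of length $w'$. The sum $f_A+f_B$ lies in $[0,2]$, and both of its terms are nondecreasing in the level. Hence one of these intervals, say $[t_1,t_1+w']$, satisfies
\begin{equation}\label{eq:calm}
  f_A(t_1+w')\le f_A(t_1)+\xi,
  \qquad
  f_B(t_1+w')\le f_B(t_1)+\xi .
\end{equation}

By symmetry, assume that $f_A(t_1)+\beta_A\ge f_B(t_1)+\beta_B$. Then
\[
  f_A(t_1)+\beta_A-f_B(t_1+1)\ge\beta_B-\xi\ge\tau/2 .
\]
Thus \Cref{lem:move} applies at level $t_1$ and yields a state $X'$ of level $t_1+2$. Since $f'_B\le f_B$, part (b) of that lemma shows that $\beta'_B\ge\beta_B-\xi-o(1)\ge\tau/2$.

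By the same pigeonhole argument, there is an interval $[t_2,t_2+w'']\subseteq[t_1+2,t_1+w']$ with $f'_B(t_2+w'')\le f'_B(t_2)+\xi$. Using part (b) again, together with $f'_A(t_2+1)\le f_A(t_1)+\xi$, which follows from \eqref{eq:calm}, we get
\[
  f'_B(t_2)+\beta'_B-f'_A(t_2+1)\ge\beta_A-\xi-o(1)\ge\tau/2 .
\]
Thus \Cref{lem:move}, with the sides exchanged, applies to $X'$ at level $t_2$. It yields a state $X''$ of level $t^+=t_2+2$. By parts (a) and (b),
\[
  \beta''_A\ge\beta_A-\xi-o(1),
  \qquad
  \beta''_B\ge\beta_B-\xi-o(1),
  \qquad
  \Delta''_A\le\Delta_A,
  \qquad
  \Delta''_B=\Delta'_B\le\Delta_B .
\]
We obtain $X^+$ from $X''$ by lowering $\delta''_A$ and $\delta''_B$ until $\beta^+_A=\beta_A-2\xi$ and $\beta^+_B=\beta_B-2\xi$. This gives (i) on both sides.

Since $\delta_A=(\beta_A+u\Delta_A)/(1+u)$, property (i) implies $\delta^+_A\le\delta_A$. We also have $\delta^+_B\le\delta''_B\le\delta'_B$, $\Delta^+_B=\Delta'_B$, and $\Delta^+_A=\Delta''_A$. Finally, $t^++w=t_2+w''\le t_1+w'\le t+\Lambda(w)$. Part (c) of the two applications of \Cref{lem:move} now gives
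\begin{align*}
  f^+_A(t^++w)&\le f_A(t_1)+\xi\le f_A(t_1,u-\tau)-\tau(\delta^+_A+\Delta^+_B)+\xi+o(1),\\
  f^+_B(t^++w)&\le f'_B(t_2)+\xi\le f'_B(t_2,u-\tau)-\tau(\delta^+_B+\Delta^+_A)+\xi+o(1).
\end{align*}
These imply (ii) on both sides.
\end{proof}

It remains to raise the price in steps of $\tau$ and to add up the resulting decreases of the best score.

\begin{lemma}\label{lem:progress}
For a suitable constant $D=D(\varepsilon)$ and all sufficiently large $n$, the algorithm returns a set of efficiency at least $|R|/(2kn^{\sigma+\varepsilon})$.
\end{lemma}
\begin{proof}
Let $w_{9/\tau}=0$, let $w_{i-1}=\Lambda(w_i)$ for $i=9/\tau,\dots,1$, and let $D=2+w_0$. Suppose that no good set is recorded for the value of $\lambda$ fixed above. All constants hidden by $O(\cdot)$ in this proof are absolute.

Let $u_i=i\tau$, and let $X^0$ be the state of \Cref{lem:initial}, of level $t_0=2$. As long as $u_i\le9$ and $\beta^{i-1}_A(u_i),\beta^{i-1}_B(u_i)\ge\tau$, apply \Cref{lem:round} to $X^{i-1}$ with $u=u_i$ and $w=w_i$. This produces a state $X^i$ of level $t_i$, where $t_i+w_i\le D$. Let $X^N$ be the last state, and let $U=u_N$.

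We have $f^0_A(D,0)\le\kappa$, because $A(P^0)\subseteq M^*$, and we have $f^N_A\ge0$. Adding up the inequalities (ii) of \Cref{lem:round} therefore gives
\begin{equation}\label{eq:sum}
  \kappa\ge\tau\sum_{i=1}^{N}(\delta^i_A+\Delta^i_B)-2\xi N,
  \qquad\text{where } 2\xi N\le18\tau .
\end{equation}

We rewrite this sum as an integral. Let $y_A\colon[0,U]\to\mathbb R$ be the piecewise linear function that interpolates the values $y_A(u_i)=\beta^i_A(u_i)$, and let $\eta^i_A=\Delta^i_A-\delta^i_A\ge0$. Define $y_B$ and $\eta^i_B$ in the same way. The following remarks hold on both sides, so we drop the subscript. By definition,
\[
  \delta^i=y(u_i)+u_i\eta^i,
  \qquad
  \Delta^i=y(u_i)+(1+u_i)\eta^i .
\]
By (i), the function $y$ has slope $-(\eta^i+2\tau)$ on $(u_i,u_{i+1})$. Hence the inequality $\Delta^{i+1}\le\Delta^i$ reads $(1+u_{i+1})(\eta^{i+1}-\eta^i)\le2\xi$, which implies $\eta^i\le\eta_0+18\tau$ for all $i$. Setting $\eta=\eta_0+20\tau$, we conclude that all slopes of $y$ lie in $[-\eta,0]$. Moreover, $y(0)=\sigma$ and $y(U)\ge0$. For $u\in(u_i,u_{i+1})$ we have
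\[
  y(u)-uy'(u)=\delta^i+2\tau u_i,
  \qquad
  y(u)-(1+u)y'(u)=\Delta^i+2\tau(1+u_i).
\]

Since $\delta^N_A+\Delta^N_B\ge0$ and $\delta^0_A+\Delta^0_B\le1$, we may let the sum in \eqref{eq:sum} range from $0$ to $N-1$ at a cost of $\tau$. Write $z_A=y_A(U)$ and $z_B=y_B(U)$. Integration by parts gives
\begin{align*}
  \kappa&\ge\int_0^U\bigl(y_A-uy_A'\bigr)\,du+\int_0^U\bigl(y_B-(1+u)y_B'\bigr)\,du-O(\tau)\\
  &=2\int_0^Uy_A\,du-Uz_A+2\int_0^Uy_B\,du-(1+U)z_B+\sigma-O(\tau).
\end{align*}
On each side we have $y(u)\ge\max\{z,\sigma-\eta u\}$ and $U\ge(\sigma-z)/\eta\ge0$. It follows that $2\int_0^Uy\,du\ge2Uz+(\sigma-z)^2/\eta$, and hence that
\begin{equation}\label{eq:integrated}
  \kappa\ge\sigma+\left(Uz_A+\frac{(\sigma-z_A)^2}{\eta}\right)+\left((U-1)z_B+\frac{(\sigma-z_B)^2}{\eta}\right)-O(\tau).
\end{equation}
The same inequality holds with $A$ and $B$ exchanged.

Recall that $\sigma/\eta\le4$. If the process stopped because $U=9$, then $U\ge\sigma/\eta$ and $U-1\ge2\sigma/\eta$, so the second bracket in \eqref{eq:integrated} is at least $\sigma^2/\eta$. Otherwise, by symmetry, it stopped because $\beta^N_B(U+\tau)<\tau$. Then $z_B=O(\tau)$, so $U\ge\sigma/\eta-O(\tau)$ and the second bracket is at least $\sigma^2/\eta-O(\tau)$. In both cases, the first bracket is at least
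\[
  \frac{\sigma z_A+(\sigma-z_A)^2}{\eta}-O(\tau)\ge\frac{3\sigma^2}{4\eta}-O(\tau).
\]
We have thus shown that
\begin{equation}\label{eq:final}
  \kappa\ge\sigma+\frac{7\sigma^2}{4\eta}-O(\tau).
\end{equation}

If $\eta_0=\sigma/4$, then \eqref{eq:final} gives $1\ge\kappa\ge8\sigma-O(\tau)>1.4-O(\tau)$. Otherwise $1=\kappa+2\sigma+\eta_0$, and the inequality of arithmetic and geometric means gives
\[
  1\ge3\sigma+\eta+\frac{7\sigma^2}{4\eta}-O(\tau)\ge(3+\sqrt7)\,\sigma-O(\tau)=1+(3+\sqrt7)\,\varepsilon-O(\tau).
\]
Both conclusions are false once $\tau$ is at most a sufficiently small absolute constant times $\varepsilon$.
\end{proof}

\subparagraph*{The final approximation algorithm.}
Using the above algorithm as the step of the greedy procedure, we obtain our main result.

\begin{theorem}\label{thm:main}
For every constant $\varepsilon>0$, \paircover, and in particular \megset, admits a deterministic polynomial-time $O(n^{(3-\sqrt7)/2+\varepsilon})$-approximation algorithm.
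\end{theorem}
\begin{proof}
We may assume $\varepsilon\le1/100$. Instances of size bounded in terms of $\varepsilon$ are solved by exhaustive search. For the others, \Cref{lem:greedy,lem:progress}, applied with $\varepsilon/3$ in place of $\varepsilon$, give the ratio $O(n^{(3-\sqrt7)/2+2\varepsilon/3}\log n)$.
\end{proof}

\section{Consequences and the Log-Density Threshold}
\label{sec:consequences}

In \mrs, the input is an edge-coloured graph, and we look for a smallest set of vertices that induces an edge of each colour. In \minrep, the input is a bipartite graph whose sides are partitioned into groups. We look for a smallest set of vertices that induces an edge between every two groups that are adjacent in the input. Both are special cases of \paircover: the elements are the colours in the first case, and the pairs of adjacent groups in the second.

\begin{corollary}\label{cor:minrep}
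For every constant $\varepsilon>0$, \minrep and \mrs on $n$-vertex graphs admit deterministic polynomial-time $O(n^{(3-\sqrt7)/2+\varepsilon})$-approximation algorithms.
\end{corollary}

There is little room left for algorithms of this generality. Recall that \smes asks for a smallest set of vertices that induces at least $m$ edges. The next proof uses the random colouring idea by which~\cite{CMV} reduces \textsc{Min $k$-Union} to \textsc{Red-Blue Set Cover}.

\begin{lemma}\label{lem:smes}
A polynomial-time $\alpha(n)$-approximation algorithm for \paircover yields a randomized polynomial-time $O(\alpha(n)\log^2n)$-approximation algorithm for \smes.
\end{lemma}
\begin{proof}
Fix an optimal solution, of size $k$. We maintain a set $Z$, initially empty. Suppose that $Z$ induces $m-m'$ edges, with $m'>0$. Then the optimum induces at least $m'$ edges that $Z$ does not. Colour the edges not induced by $Z$ independently and uniformly with $c=\lceil m'/(8\ln n)\rceil$ colours. If $c\ge2$, then $m'/c\ge4\ln n$, so the optimum misses a given colour with probability at most $n^{-4}$. Hence, for any $c$, it induces all colours with probability at least $1-n^{-2}$. In that case the assumed algorithm finds at most $\alpha(n)k$ vertices that induce at least $c$ new edges, and we add them to $Z$. After $O(\log^2n)$ rounds, $Z$ induces at least $m$ edges.
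\end{proof}

The Dense versus Random hypothesis excludes an $n^{3-2\sqrt2-\varepsilon}$-approximation for \smes, for every constant $\varepsilon>0$~\cite{CDK}. If it holds for randomized algorithms, then the best exponent for \paircover lies between $3-2\sqrt2>0.1715$ and $(3-\sqrt7)/2<0.1772$. This lower bound is not known to apply to \megset itself, where the structure of shortest paths might help further.

The gap comes from the first bracket of \eqref{eq:integrated}. If $y_A$ and $y_B$ reached zero together, then \eqref{eq:final} would hold with $2$ in place of $7/4$, and the exponent would be exactly $3-2\sqrt2$. However, we must stop as soon as one of them reaches zero. Beyond that price, restricting to a best set may leave a union of stars, to which \Cref{cor:prune} does not apply. We leave open whether this loss can be avoided.

\end{document}
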